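# One moving point source controls the heat equation: sharp regularity threshold and sharp cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how regular the paths of finitely many point actuators can be if they are to control the heat equation exactly, in arbitrarily short time, in dimension $d\ge2$. No finite family of paths of Gevrey class $s\le d/2$ can do this. For every $s>d/2$, a single actuator with bounded intensity can, along almost every path of a Gaussian ensemble of class $s$. The path may be arbitrarily slow and confined to an arbitrarily small ball. The optimal cost in time $T$ is $\exp(T^{-\beta+o(1)})$, with an explicit exponent $\beta$ that changes form at $s=d$. As an application, one moving point, used first as a thermometer and then as a source, steers an unknown temperature exactly to a prescribed finite-mode profile.

## 1. Introduction

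Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected $C^2$ domain. Let $A=-\Delta$ with Neumann or Dirichlet conditions, and write $\|\cdot\|$ for the norm of $L^2(\Omega)$. We consider

$$
\partial_t y+Ay=\sum_{j=1}^M u_j(t)\,\delta_{\gamma_j(t)} .
\tag{1}
$$

The continuous paths $\gamma_j$ in $\Omega$ are prescribed independently of the initial state. The controls are the scalar intensities $u_j$. Solutions are defined by transposition: for every finite combination $v$ of eigenfunctions of $A$,

$$
\langle y(t_1),v\rangle=\langle y(t_0),e^{-(t_1-t_0)A}v\rangle+\sum_j\int_{t_0}^{t_1}u_j(t)\,(e^{-(t_1-t)A}v)(\gamma_j(t))\,dt .
\tag{2}
$$

For $I=[t_0,t_1]$, the cost of null controllability is

$$
\mathcal C_p(I)=\sup_{\|y(t_0)\|\le1}\ \inf\Big\{\sum_j\|u_j\|_{L^p(I)}:\ y(t_1)=0\Big\}.
$$

By the closed graph theorem, it is finite exactly when every $L^2$ state can be driven to zero by $L^p$ controls.

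Mukherjee, Rodrigues and Sini [1] use (1), with fixed points, to model heating by plasmonic nanoparticles. Building on [2], they use sufficiently many actuators to match finitely many modes of a target profile. A tail error remains, and they name the finiteness of $M$ as the obstruction to exact tracking. This raises the basic question of when finitely many point sources can control the whole temperature field exactly.

### Previous results

- **Distributed controls.** Null controllability from open sets is due to Lebeau–Robbiano [3] and Fursikov–Imanuvilov [4], and its cost is at most $e^{C/T}$ for small $T$. Burq–Moyano [5] and Green–Le Balc'h–Martin–Orsoni [6] treat much smaller sets. The latter paper covers all sets of dimension greater than $d-1$ and certain infinite sets of dimension zero. These controls have infinitely many components at each instant.
- **Fixed points.** In dimension one, a suitably chosen point suffices (Dolecki [7]). On a cube of dimension $d\ge2$, no finite set does [6].
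- **Moving points.** Khapalov [8] proved null controllability in dimension one with two moving points, also for semilinear equations. In higher dimensions, Castro–Zuazua [9] proved approximate controllability results. Khapalov [10] constructed special scanning curves for which the final state is bounded by the supremum of the measured signal. Such an estimate is dual to measure-type controls rather than to bounded intensities.
- **Stabilization.** Azmi–Kunisch–Rodrigues [11] obtained exponential stabilization with one moving actuator of positive volume, whose path depends on the initial state.

To my knowledge, null controllability in dimension $d\ge2$ by a point source with a smooth path and a bounded intensity was not known. We prove it for generic paths, and we find both the regularity threshold and the cost exponent.

### Main results

A path on a compact interval is of Gevrey class $G^s$, $s\ge1$, if $|\gamma^{(k)}|\le R^k\,k!^s$ for some $R$ and all $k\ge1$. Thus $G^1$ means analytic. Let

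$$
X_s(t)=\sum_{k\ge0}e^{-k^{1/s}}\big(\xi_k\cos kt+\xi_k'\sin kt\big),
$$

where the $\xi_k,\xi_k'$ are independent standard Gaussian vectors in $\mathbb R^d$. Almost surely its Fourier coefficients are $O(e^{-k^{1/s}/2})$, so $X_s$ is a periodic path of class $G^s$. For $s>d/2$, put

$$
\beta=\beta(d,s)=
\begin{cases}
\dfrac{d+2}{2s-d}, & d/2<s\le d,\\[3mm]
1+\dfrac{2(d-1)}{d(s-1)}, & s\ge d .
\end{cases}
$$

**Theorem 1.** *Let $d\ge2$ and $s\ge1$.*

**(a)** *Let $\gamma_1,\dots,\gamma_M:[0,T_0]\to\Omega$ be any paths of class $G^s$.*

- *If $s<d/2$, then $\mathcal C_1([0,T])=\infty$ for every $T\le T_0$.*
- *If $s=d/2$, the same holds for all sufficiently small $T$.*
- *If $s>d/2$, then $\mathcal C_1([0,T])\ge\exp(cT^{-\beta})$ for some $c>0$ and all sufficiently small $T$.*

**(b)** *Let $s>d/2$, $M=1$ and $\gamma=\gamma_0+\varepsilon X_s$, where $\varepsilon>0$ and $\gamma_0:[0,\infty)\to\mathbb R^d$ is continuous and deterministic. Almost surely the following holds. For every compact interval $I_0$ with $\gamma(I_0)\subset\Omega$ and every $\beta'>\beta$, there is $C$ such that, for all $I=[t_0,t_0+T]\subset I_0$,*

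$$
\mathcal C_\infty(I)\le\exp(CT^{-\beta'})
$$

*and*

$$
\|e^{-TA}v\|\le\exp(CT^{-\beta'})\int_I\big|(e^{-(t-t_0)A}v)(\gamma(t))\big|\,dt\qquad(v\in L^2(\Omega)).
\tag{3}
$$

**(c)** *Statement (b) also holds with Brownian motion in place of $X_s$, and with $\beta=1$.*

So **small-time null controllability by finitely many points on $G^s$ paths is possible if and only if $s>d/2$, and then one point suffices.** If $\gamma_0\in G^s$, then almost surely on the event $\gamma(0)\in\Omega$,

$$
\lim_{T\to0}\frac{\log\log\mathcal C_p([0,T])}{\log(1/T)}=\beta\qquad(1\le p\le\infty).
$$

No finite family of $G^s$ paths has a better exponent.

In the physical dimension $d=3$, the threshold is $3/2$. No finite array of fixed or analytically moving sources gives null controllability, in any time. Yet one source does along paths arbitrarily close to a constant in any $C^k$ norm: take $\gamma_0$ constant and let $\varepsilon\to0$ along a sequence.

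The paper [1] also leaves open the use of actual temperature measurements and of nonnegative intensities. For a moving source we obtain exact statements on each point.

**Corollary 2.** *Let $\gamma$ be a $2\pi$-periodic path in $\Omega$ satisfying the conclusion of Theorem 1(b).*

1. *Let $T>0$, and let $y_r$ be a finite combination of eigenfunctions. There is a continuous affine map $\mathcal F:L^2(T/4,T/2)\to L^2(T/2,T)$ with the following property. Set $u=0$ on $[0,T/2]$, record $m(t)=y(t,\gamma(t))$ on $[T/4,T/2]$, and then apply $u=\mathcal F(m)$. Then $y(T)=y_r$ for every $y(0)\in L^2(\Omega)$.*
2. *Let $\bar y$ be a trajectory with $\bar y(0)\in L^2(\Omega)$, driven along $\gamma$ by a bounded intensity $\bar u\ge c>0$. For every $y(0)\in L^2(\Omega)$, some bounded intensity $u\ge0$ gives $y(t)=\bar y(t)$ for all $t\ge C(1+\|y(0)-\bar y(0)\|/c)$.*

**Scope.** The results concern the point-source equation (1). We do not derive its moving version from the Maxwell–heat system. The path is known in advance, so the controls are not claimed to be adapted processes. Large times at the endpoint $s=d/2$ remain open.

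### Method

There are about $n^d$ modes with eigenvalue at most $n^2$. At accuracy $e^{-L}$, a $G^s$ signal carries about $L^s$ numbers. Dissipation can pay for a loss $e^{L}$ only if $L\lesssim n^2$. This suggests the threshold $2s=d$, and Section 3 proves (a) by a count of this kind. Similar counts show that Gevrey curves are pluripolar [12, 13].

The converse is harder, because a sum of these eigenfunctions can vanish to order about $n$. The main new tool is Proposition 7. It replaces observation on balls of radius $e^{-\ell}$ by observation on about $q^d$ times as many randomly displaced balls of radius $e^{-q\ell}$. The exponent of the observation constant grows only by a logarithmic factor. Finitely many such steps lead from one ball to about $n^d$ points of the path. We conclude by the Lebeau–Robbiano method, in Miller's telescoping form [14].

## 2. Sums of eigenfunctions

Let $(\lambda_k,\varphi_k)$ be real orthonormal eigenpairs of $A$. Let $E_n$ be the complex span of the $\varphi_k$ with $\lambda_k\le n^2$, and let $\Pi_n$ be the orthogonal projection onto it. On $\mathbb C^d$, $|z|$ denotes the maximum norm, and $Q(x,\rho)=\{z:|z-x|\le\rho\}$. For multi-indices, $|\alpha|=\sum\alpha_i$.

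We use two known results. The first is Weyl's law: $\dim E_n\asymp n^d$ for large $n$. The second is the spectral inequality: for every ball $\omega\subset\Omega$,

$$
\|v\|\le e^{C_\omega n}\sup_\omega|v|\qquad(v\in E_n,\ n\ge1).
\tag{4}
$$

It originates in [3, 15]. For $C^2$ domains and both boundary conditions, see [5].

**Lemma 3.** *Let $D\subset\Omega$ be compact. There are $r\in(0,1]$ and $C_0$ such that, for $n\ge1$ and $x\in D$, every $v\in E_n$ extends holomorphically to a neighbourhood of $Q(x,r)$, and*

$$
|v(x)|\le C_0n^{d/2}\|v\|,\qquad \sup_{Q(x,r)}|v|\le e^{C_0n}\|v\|,
\tag{5}
$$

$$
\sup_{Q(x,re^{-\ell})}|v|\ge e^{-2C_0n\ell}\|v\|\qquad(\ell\ge1).
\tag{6}
$$

*Proof.* Let $v=\sum v_k\varphi_k$ have norm one. We use the harmonic lifting of [15]. The function $\sum v_k\cosh(\sqrt{\lambda_k}\,\zeta)\varphi_k(x)$ is harmonic in $\Omega\times\mathbb R$, and its $L^2(\Omega)$ norm at height $\zeta$ is at most $e^{n|\zeta|}$. The mean value inequality on a ball of radius $c/n$ gives the first bound in (5). The interior derivative estimates for harmonic functions, on a ball of fixed radius, give the extension and the second bound.

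Every $Q(x,r/e)$ with $x\in D$ contains one of finitely many fixed real balls. By (4) and (5), after enlarging $C_0$, the function $\phi(\ell)=\log\sup_{Q(x,re^{-\ell})}|v|$ satisfies $\phi(0)\le C_0n$ and $\phi(1)\ge-C_0n$. It is convex by Hadamard's three-circles theorem. This gives (6). ∎

Summing the first bound in (5) over dyadic frequency ranges gives

$$
\sup_D|e^{-tA}v|\le Ct^{-d/4}\|v\|\qquad(0<t\le1,\ v\in L^2(\Omega)).
\tag{7}
$$

## 3. Proof of Theorem 1(a)

**Lemma 4.** *Under the assumptions of Theorem 1(a), there is $C_1\ge2$ with the following property. Suppose that $T\le T_0$, $n\ge C_1$, and the integers $1\le\ell\le L$ satisfy*

$$
L\ge C_1(n+n^2T),\qquad C_1(1+T\ell^{s-1})\,L^d\ell^{1-d}\le n^d .
\tag{8}
$$

*Then $\mathcal C_1([0,T])\ge e^{L/2}$.*

*Proof.* Apply Lemma 3 to the union of the paths, and let $R$ be a common Gevrey constant. Divide $[0,T]$ into at most $C(1+T\ell^{s-1})$ intervals of equal length $h$, with $R\ell^{s-1}h\le r/100$.

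Fix one such interval $[t_*,t_*+h]$ and one reversed path $\eta(t)=\gamma_j(T-t)$. Let $p$ be the Taylor polynomial of $\eta$ at $t_*$ of degree $\ell-1$. For $1\le k\le\ell$ we have $|\eta^{(k)}|/k!\le(R\ell^{s-1})^k$. Therefore

$$
|p(t)-\eta(t_*)|\le \frac r2\quad(t\in\mathbb C,\ |t-t_*|\le8h),
\qquad
|\eta-p|\le\frac r2\,8^{-\ell}\quad\text{on }[t_*,t_*+h].
$$

For $v\in E_n$ of norm one, write

$$
U(t,z)=(e^{-tA}v)(p(t)+z)=\sum_{i,\alpha}c_{i,\alpha}(t-t_*)^iz^\alpha .
$$

By (5), $U$ is holomorphic and bounded by $H=e^{C_0n+8n^2T}$ for $|t-t_*|\le8h$ and $|z|\le r/2$. Impose on $v$ the linear conditions

$$
c_{i,\alpha}=0\quad\text{whenever }\ i+\ell|\alpha|<L\ \text{ and }\ \alpha_1\le1 .
\tag{9}
$$

There are at most $2L(2L/\ell)^{d-1}$ of them.

The heat equation gives

$$
\partial_{z_1}^2U=\partial_tU-\sum_{k\ge2}\partial_{z_k}^2U-p'(t)\cdot\nabla_zU .
$$

This expresses each coefficient with $\alpha_1\ge2$ through coefficients with smaller $\alpha_1$ and no larger weight $i+\ell|\alpha|$. By induction on $\alpha_1$, (9) forces all coefficients of weight less than $L$ to vanish. Evaluate at $z=\eta(t)-p(t)$ and use Cauchy's estimates. For $t\in[t_*,t_*+h]$ and $C_1$ large,

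$$
|(e^{-tA}v)(\eta(t))|\le H\sum_{i+\ell|\alpha|\ge L}8^{-i-\ell|\alpha|}\le 2^{d+1}4^{-L}H\le e^{-L}.
$$

By (8) and Weyl's law, the total number of conditions, over all intervals and paths, is less than $\dim E_n$ if $C_1$ is large. The conditions have real coefficients, so some real unit vector $v$ satisfies them all. If $u$ drives $y(0)=v$ to zero, then (2) gives

$$
e^{-n^2T}\le\langle v,e^{-TA}v\rangle\le e^{-L}\sum_j\|u_j\|_{L^1}.
$$

Since $n^2T\le L/2$, the lemma follows. ∎

To prove (a), we always take $n\ge\max(C_1,1/T)$ and $L=\lceil2C_1n^2T\rceil$. The first condition in (8) then holds.

For $s\le d$, take $\ell=L$. The second condition holds provided that

$$
n^2T+n^{2s}T^{s+1}\le c_1n^d
\tag{10}
$$

for a suitable constant $c_1>0$.

- If $s<d/2$, then $d>2$, and (10) holds for any fixed $T$ and all large $n$. Letting $n\to\infty$ shows that the cost is infinite.
- If $s=d/2$, the same argument works when $T+T^{s+1}\le c_1$.
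- If $d/2<s\le d$, take $n=cT^{-(s+1)/(2s-d)}$ with $c$ small. For small $T$, we have $n\ge\max(C_1,1/T)$, condition (10) holds, and $L\asymp T^{-\beta}$.

For $s\ge d$, take $\ell=\lceil T^{-1/(s-1)}\rceil$ and $n=cT^{-1}\ell^{1-1/d}$. For small $T$, we have $n\ge\max(C_1,1/T)$, the quantity $T\ell^{s-1}$ is bounded, and $L\le3C_1c\,n\ell^{1-1/d}$. So (8) holds if $c$ is small. Finally, $L\asymp T^{-1}\ell^{2-2/d}\asymp T^{-\beta}$, and in particular $L\ge\ell$ for small $T$. This proves (a). ∎

## 4. Fluctuations of the random path

The following bound is the only property of the Gaussian path that we need, apart from continuity.

**Lemma 5.** *Let $\gamma$ be as in Theorem 1(b). There is $C$ such that, for $K\ge1$, $0<h\le1/2$, $Kh\le1$ and $t\ge h$,*

$$
\operatorname{Cov}\big(\gamma(t+jh)\big)_{0\le j<K}\ \ge\ \exp\!\big(-C\min\{h^{-1/s},\,K\log(1/h)\}\big)\,\mathrm{Id}.
\tag{11}
$$

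*In the Brownian case, (11) holds for every $s>1$.*

*Proof.* The coordinates are independent, and the factor $\varepsilon^2$ can be absorbed into $C$. So it suffices to treat one coordinate of $X_s$. Put $t_j=t+jh$, take real $c_j$ with $\sum c_j^2=1$, and set $\hat c(k)=\sum_jc_je^{ikt_j}$. The variance to be bounded below is

$$
\mathcal V=\sum_{k\ge0}e^{-2k^{1/s}}|\hat c(k)|^2 .
$$

We first use an Ingham-type argument. The Fejér kernel $F_m(x)=\sum_{|k|<m}(1-|k|/m)e^{ikx}$ satisfies $F_m(0)=m$ and $0\le F_m(x)\le\pi^2/(mx^2)$ for $0<|x|\le\pi$. Take $m=\lceil9/h\rceil$. Each off-diagonal row sum of the matrix $(F_m(t_j-t_{j'}))$ is at most $\pi^4/(3mh^2)\le m/2$. Hence $\sum_{|k|<m}|\hat c(k)|^2\ge m/2$, and $\mathcal V\ge e^{-2m^{1/s}}$. This is the first bound.

Next, the points $e^{it_j}$ are $h/2$-separated. For each of their Lagrange polynomials, the absolute values of the coefficients sum to at most $(4/h)^{K-1}$. Therefore

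$$
K^{-1/2}\le\max_j|c_j|\le(4/h)^{K-1}\max_{0\le k<K}|\hat c(k)| .
$$

This gives $\mathcal V\ge e^{-CK\log(1/h)}$, the second bound.

For Brownian motion, independence of the increments gives a variance of at least $h\sum_j(\sum_{j'\ge j}c_{j'})^2\ge h/4$. This implies (11) for every $s$. ∎

## 5. Shrinking the observation balls

**Lemma 6.**

**(i)** *Let $p$ be a polynomial on $\mathbb C^d$ of degree at most $m$ in each variable. Let $q\ge1$ be an integer, $k=\lfloor m/q\rfloor$ and $\Gamma=\{0,\frac1q,\dots,\frac{q-1}q\}^d$. Then*

$$
\sup_{Q(0,2)}|p|\le(7q)^{dm}\max_{b\in\Gamma,\ \alpha\in\{0,\dots,k\}^d}\frac{|\partial^\alpha p(b)|}{\alpha!}.
$$

**(ii)** *Let $p$ be a complex polynomial in any number of variables, whose degrees in the separate variables sum to at most $\kappa$. Let $b$ have coordinates in $[-1,1]$, and let $Z$ have independent real coordinates with densities at most $n$. For $0<\eta\le1/3$,*

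$$
\mathbb P\big(\max_i|Z_i|\le1\ \text{ and }\ |p(Z)|<\eta^\kappa|p(b)|\big)\le6\kappa n\eta .
$$

*Proof.* (i) Let $d=1$, and let $H$ be the maximum on the right. Since $q(k+1)\ge m+1$, we can choose $m+1$ nodes of $\Gamma$ in nondecreasing order, each repeated at most $k+1$ times. By their recursion, the divided differences of order $j$ are bounded by $(2q)^jH$. Newton's formula gives $|p(z)|\le\sum_{j\le m}(6q)^jH\le(7q)^mH$ for $|z|\le2$. For general $d$, apply this in each variable.

(ii) As in the Schwartz–Zippel lemma, replace $b_i$ by $Z_i$ one coordinate at a time. Condition on the earlier coordinates and regard $p$ as a polynomial in the $i$-th variable, of degree at most $\kappa_i$. If it vanishes identically, the replacement changes nothing. Otherwise, except with probability $6\kappa_in\eta$, the point $Z_i$ is at distance at least $3\eta$ from every root $\zeta$. If also $|Z_i|\le1$, then

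$$
|b_i-\zeta|\le|Z_i-\zeta|+2\le|Z_i-\zeta|/\eta .
$$

So the replacement multiplies $|p|$ by at least $\eta^{\kappa_i}$. ∎

From now on, $n$ is large and

$$
g=\lceil(\log n)^2\rceil .
$$

**Proposition 7.** *Fix $B\ge1$, and let $n\ge n_0(d,B)$. Let $q\ge1$ be an integer, and let $g^3\le\ell\le L\le n^B$. Let $V$ be a complex Hilbert space of dimension $1\le N\le n^B$. Let $S$ be a set of at most $n^B$ elements, partitioned into $gq^d$ blocks.*

*For each $t\in S$, let $v\mapsto F_t^v$ be a linear map from $V$ to holomorphic functions on $Q(0,e^\ell)$, with $|F_t^v|\le\|v\|$. Assume that every block $S'$ satisfies*

$$
\max_{t\in S'}\ \sup_{Q(0,2)}|F_t^v|\ge e^{-L}\|v\|\qquad(v\in V).
\tag{12}
$$

*Let $Z_t$, $t\in S$, be independent centred Gaussian vectors in $\mathbb R^d$ with covariance $n^{-2}\mathrm{Id}$. Then, with probability at least $1-e^{-g/2}$, all $|Z_t|\le1$ and*

$$
\max_{t\in S}\ \sup_{Q(Z_t,e^{-q\ell})}|F_t^v|\ge e^{-g^2L}\|v\|\qquad(v\in V).
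\tag{13}
$$

No relation is assumed between the maps for different $t$. This is what allows the temperature to evolve between observations.

*Proof.* **Step 1: reduction to Taylor coefficients.** Put $m=\lceil3gL/\ell\rceil$ and $k=\lfloor m/q\rfloor$. For large $n$,

$$
m\ell\le4gL,\qquad dmg\le L,\qquad(7q)^{dm}\le e^{L/2},\qquad 2N\le e^L .
\tag{14}
$$

Let $P_t^v$ be the Taylor polynomial of $F_t^v$ at $0$ of total degree $m$. The homogeneous part of $F_t^v$ of degree $j$ is bounded by $(2e^{-\ell})^j\|v\|$ on $Q(0,2)$. Hence

$$
\sup_{Q(0,2)}|F_t^v-P_t^v|\le(2e^{-\ell})^m\|v\|\le e^{-2gL}\|v\| .
\tag{15}
$$

For $\alpha\in\{0,\dots,k\}^d$, define linear functionals on $V$ by

$$
\Lambda_{t,\alpha}(z)\,v=\partial^\alpha P_t^v(z)/\alpha! .
$$

By Cauchy's estimates, they have norm at most $2$ when $|z|\le1$. By (12), (14), (15) and Lemma 6(i), every block $S'$ satisfies

$$
\max_{t\in S',\ b\in\Gamma,\ \alpha}|\Lambda_{t,\alpha}(b)v|\ge e^{-2L}\|v\|\qquad(v\in V).
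\tag{16}
$$

Define the random seminorm

$$
[v]=\max_{t\in S,\ \alpha}|\Lambda_{t,\alpha}(Z_t)v| .
$$

When all $|Z_t|\le1$, we have $[v]\le2\|v\|$. Our aim is a bound in the other direction.

**Step 2: a large determinant at one configuration.** Fix a nonzero subspace $W\subset V$ and $q^d$ blocks. Call a sequence of functionals $\mu_1,\dots,\mu_\nu$ *admissible* if each $\mu_i$ has norm at least $e^{-2L}$ on

$$
W_{i-1}=W\cap\ker\mu_1\cap\dots\cap\ker\mu_{i-1}.
$$

A subsequence of an admissible sequence is admissible, because deleting functionals enlarges these spaces.

Start with the empty sequence and treat the blocks in turn. By (16), the current sequence can be extended to an admissible sequence of length $\dim W$, using functionals $\Lambda_{t,\alpha}(b)$ from the next block. At least a fraction $q^{-d}$ of the new functionals share the same $b\in\Gamma$. Keep these and discard the other new ones.

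Each block multiplies the deficit $\dim W-\nu$ by at most $1-q^{-d}$. After $q^d$ blocks, we have an admissible sequence

$$
\mu_i=\Lambda_{t_i,\alpha_i}(b_{t_i}),\qquad1\le i\le\nu,\qquad\nu\ge\tfrac12\dim W,
$$

where $b_t$ depends only on the block containing $t$.

Choose unit vectors $v_i\in W_{i-1}\ominus W_i$. They are orthonormal, and the matrix $(\mu_i(v_j))$ is triangular with diagonal entries of modulus at least $e^{-2L}$. Thus the polynomial

$$
\Phi\big((z_t)\big)=\det\big(\Lambda_{t_i,\alpha_i}(z_{t_i})v_j\big)_{i,j\le\nu}
$$

satisfies $|\Phi((b_t))|\ge e^{-2L\nu}$. Each row involves $d$ scalar variables, each with degree at most $m$. So the degrees of $\Phi$ in the separate variables sum to at most $dm\nu$.

**Step 3: removing a quarter of the dimension.** Apply Lemma 6(ii) with $\eta=e^{-g}$, and use (14). Outside an event of probability $6LNne^{-g}$, the bounds $|Z_t|\le1$ imply

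$$
|\Phi((Z_t))|\ge e^{-3L\nu}.
$$

The singular values of the corresponding matrix are at most $2\nu\le e^L$. At least $\nu/2$ of them are therefore at least $e^{-7L}$.

Define $O:W\to\mathbb C^\nu$ by $Ov=(\Lambda_{t_i,\alpha_i}(Z_{t_i})v)_i$, and give $\mathbb C^\nu$ its Euclidean norm. We have found a subspace $G\subset W$ with $\dim G\ge\frac14\dim W$ on which $\|Ov\|\ge e^{-7L}\|v\|$. Set

$$
W'=\{v\in W:\ Ov\perp O(G)\}.
$$

Then $W=G\oplus W'$, so $\dim W'\le\frac34\dim W$. Write $v\in W$ as $v=v''+v'$ with $v''\in G$ and $v'\in W'$. Since $Ov''$ is the orthogonal projection of $Ov$ onto $O(G)$,

$$
\|v''\|\le e^{7L}\sqrt N\,[v]\le e^{8L}[v],\qquad[v']\le[v]+2\|v''\|\le e^{9L}[v].
\tag{17}
$$

**Step 4: iteration.** Start with $W=V$. The space $W'$ depends only on the variables $Z_t$ in the blocks already used. Conditionally on these variables, repeat Steps 2 and 3 with $W'$ and $q^d$ unused blocks.

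The dimension reaches zero after $\rho\le1+4\log N\le g$ rounds, so there are enough blocks. The probability that some round fails or that some $|Z_t|>1$ is at most

$$
6gLNne^{-g}+2dn^Be^{-n^2/2}\le e^{-g/2}.
$$

Outside this event, (17) gives

$$
\|v\|\le e^{9L\rho}[v]\le e^{gL/2}[v]\qquad(v\in V).
$$

Now use (15) and Cauchy's estimates on $Q(Z_t,1)$. For every $v$, there are $t$ and $\alpha\in\{0,\dots,k\}^d$ with

$$
|\partial^\alpha F_t^v(Z_t)|/\alpha!\ge(e^{-gL/2}-e^{-2gL})\|v\|\ge e^{-gL}\|v\| .
$$

Since $q\ell|\alpha|\le dm\ell\le4dgL$, Cauchy's estimate on $Q(Z_t,e^{-q\ell})$ bounds the left side of (13) below by $e^{-(4d+1)gL}\|v\|$. This proves (13). ∎

## 6. Observing low frequencies along the path

Let $s>d/2$, and let $\gamma$ be a continuous Gaussian process satisfying (11).

**Proposition 8.** *Let $D\subset\Omega$ be compact, and let $a\in(0,1)$ satisfy $\frac{1+a}{1-a}>\beta$. There are $J$ and $n_0$ such that the following holds for all $n\ge n_0$. Let*

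$$
\tau=n^{a-1},\qquad I=[i\tau,(i+1)\tau]\quad\text{with an integer } i\ge1,
$$

*and let $\theta(t)$ be either $t-i\tau$ or $(i+1)\tau-t$. Outside an event of probability $e^{-g/4}$, the inclusion $\gamma(I)\subset D$ implies*

$$
\|v\|\le\exp\big(g^{2J+2}n^{1+a}\big)\int_I\big|(e^{-\theta(t)A}v)(\gamma(t))\big|\,dt\qquad(v\in E_n).
\tag{18}
$$

*Proof.* **Step 1: the exponents.** Define

$$
\psi(x)=\min\Big\{dx,\ \frac{dx+1-a}{s}\Big\}.
$$

We claim that $\psi(x)<a+x$ on $[0,1]$.

If $s\le d$, the function $(dx+1-a)/s-x$ is nondecreasing. It therefore suffices that $d+1-a<s(1+a)$. This is equivalent to $\frac{1+a}{1-a}>\frac{d+2}{2s-d}$.

If $s\ge d$, put $c=\frac{d-1}{d(s-1)}$, so that $0<sc\le1$. Averaging the two entries of the minimum with weights $1-sc$ and $sc$ gives $\psi(x)\le x+c(1-a)$. The inequality $c(1-a)<a$ is equivalent to $\frac{1+a}{1-a}>1+2c$. This proves the claim.

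By uniform continuity, we can fix an integer $J\ge2$ such that

$$
\psi(x+1/J)<a+x\qquad(0\le x\le1).
\tag{19}
$$

For $0\le j\le J$, set

$$
q=\lceil g^3n^{1/J}\rceil,\qquad K_j=(gq^d)^j,\qquad\ell_j=q^jn^a,\qquad L_j=g^{2j+1}n^{1+a}.
$$

For large $n$, we have $g^3\le\ell_j\le L_j$ for $j<J$, and $\ell_J\ge2L_J$. Also $K_j=n^{dj/J+o(1)}$. The size conditions of Proposition 7 therefore hold with $B=d+1$.

**Step 2: induction on scales.** Take $r$ and $C_0$ from Lemma 3 for a compact neighbourhood $D'\subset\Omega$ of $D$. Put

$$
f_t^v=e^{-C_0n}e^{-\theta(t)A}v .
$$

Then $|f_t^v|\le\|v\|$ on $Q(x,r)$ for all $x\in D'$.

A *$j$-progression* is an arithmetic progression $S\subset I$ with $K_j$ terms and step $\tau/K_j$. Call it *bad* if $\gamma(S)\subset D$ and the following estimate fails:

$$
\max_{t\in S}\ \sup_{Q(\gamma(t),\,re^{-\ell_j})}|f_t^v|\ge e^{-L_j}\|v\|\qquad(v\in E_n).
\tag{20}
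$$

Let $p_j$ be the supremum, over deterministic $j$-progressions, of the probability of being bad.

For $j=0$, use (6) and $\|e^{-\theta(t)A}v\|\ge e^{-n^2\tau}\|v\|$. The left side of (20) is at least $\exp(-(3C_0+1)n^{1+a})\|v\|$. So $p_0=0$ for large $n$.

Let $j<J$, and let $S$ be a $(j+1)$-progression. It is the disjoint union of $gq^d$ interlaced $j$-progressions, which we use as blocks. With $K=K_{j+1}$ and $h=\tau/K$, (19) gives

$$
C\min\{h^{-1/s},K\log(1/h)\}=n^{\psi((j+1)/J)+o(1)}\le n^{a+j/J}\le\ell_j .
$$

By (11), the covariance of $(\gamma(t))_{t\in S}$ is at least $e^{-\ell_j}\mathrm{Id}$. We may therefore realize this Gaussian vector as

$$
\gamma(t)=Y_t+re^{-\ell_j}Z_t\qquad(t\in S),
$$

where $Z$ is as in Proposition 7 and $Y$ is a Gaussian vector independent of $Z$. Define

$$
F_t^v(z)=f_t^v(Y_t+re^{-\ell_j}z).
$$

Let $\mathcal G$ be the event that all $Y_t$ lie in $D'$ and that every block satisfies (12) with $L=L_j$. This event depends only on $Y$.

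Suppose that $\gamma(S)\subset D$, that no block is bad, and that all $|Z_t|\le1$. Then $\mathcal G$ occurs, because $Y_t\in D'$ for large $n$ and

$$
Q(\gamma(t),re^{-\ell_j})\subset Q(Y_t,2re^{-\ell_j}).
$$

Conditionally on any $Y$ for which $\mathcal G$ holds, Proposition 7 applies with $V=E_n$, $\ell=\ell_j$ and $L=L_j$. Its conclusion implies (20) for $S$ at level $j+1$. Consequently

$$
p_{j+1}\le gq^dp_j+\mathbb P\big(\max_t|Z_t|>1\big)+e^{-g/2}\le gq^dp_j+2e^{-g/2}.
$$

It follows that $p_J\le2JK_Je^{-g/2}\le\frac12e^{-g/4}$ for large $n$.

**Step 3: from balls to the path.** By the Schwarz lemma on complex lines, for $x\in D$,

$$
|f_t^v(z)-f_t^v(x)|\le2e^{-\ell_J}\|v\|\qquad\big(z\in Q(x,re^{-\ell_J})\big).
$$

Since $\ell_J\ge2L_J$, estimate (20) at level $J$ implies

$$
\max_{t\in S}|f_t^v(\gamma(t))|\ge\tfrac12e^{-L_J}\|v\| .
$$

Put $h=\tau/K_J$, and consider the $J$-progressions starting at $i\tau+\sigma$, for $0\le\sigma<h$. By Fubini's theorem and Markov's inequality, outside an event of probability $2p_J$, the values of $\sigma$ giving a bad progression have measure at most $h/2$. If also $\gamma(I)\subset D$, integration over the other values gives

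$$
\int_I|f_t^v(\gamma(t))|\,dt\ge\frac h4e^{-L_J}\|v\|\qquad(v\in E_n).
$$

This implies (18). ∎

## 7. Proof of Theorem 1(b) and (c)

It suffices to treat a sequence of exponents $\beta'$ decreasing to $\beta$. Fix one, and write $\beta'=\frac{1+a'}{1-a'}$ with $a'\in(0,1)$. Choose $a<a'$ as in Proposition 8.

We have $\sum_nn^2e^{-g/4}<\infty$. Apply the Borel–Cantelli lemma over integers $n$, indices $1\le i\le n^2$ and both choices of $\theta$. Do this for each set in a compact exhaustion of $\Omega$. Almost surely, the following holds for every compact interval $I_0$ with $\gamma(I_0)\subset\Omega$: for all large $n$, estimate (18) is valid on every interval $[i\tau,(i+1)\tau]\subset I_0$ with $i\ge1$, for both choices of $\theta$. Fix such a path and such an $I_0$.

Set

$$
T_n=n^{a'-1},\qquad\Theta_n=n^2T_n=n^{1+a'} .
$$

Then $\tau=o(T_n)$, and the constant in (18) is $e^{o(\Theta_n)}$.

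Let $[t,t+T_n]\subset I_0$, and let $w$ solve $\partial_tw+Aw=0$ with $w(t)\in L^2(\Omega)$. For large $n$, the second half of this interval contains an interval $I'=[t',t'+\tau]$ on which (18) holds. By (7), for $\sigma\in I'$,

$$
\big|\big((1-\Pi_n)w(\sigma)\big)(\gamma(\sigma))\big|\le CT_n^{-d/4}e^{-\Theta_n/4}\|w(t)\| .
$$

Apply (18) to $\Pi_nw(t')$. For all $n\ge n_*$, with $n_*$ independent of $t$ and $w$, we obtain

$$
\begin{aligned}
\|w(t+T_n)\|&\le\|\Pi_nw(t')\|+e^{-\Theta_n}\|w(t)\|\\
&\le e^{\Theta_n/20}\int_t^{t+T_n}|w(\sigma,\gamma(\sigma))|\,d\sigma+e^{-\Theta_n/5}\|w(t)\| .
\end{aligned}
$$

Put $\omega_n=e^{-\Theta_n/20}$. Since $\Theta_{2n}\le4\Theta_n$, this gives

$$
\omega_n\|w(t+T_n)\|-\omega_{2n}\|w(t)\|\le\int_t^{t+T_n}|w(\sigma,\gamma(\sigma))|\,d\sigma .
\tag{21}
$$

Now let $I=[t_0,t_0+T]\subset I_0$ and $w(t)=e^{-(t-t_0)A}v$. Write $T_n^*=\sum_{j\ge0}T_{2^jn}$, which is a constant multiple of $T_n$. Let $n\ge n_*$ be the least integer with $T_n^*\le T$. Then $\Theta_n\le CT^{-\beta'}$.

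Apply (21) at frequency $2^jn$ on $[t_0+T^*_{2^{j+1}n},\,t_0+T^*_{2^jn}]$, and sum over $j\ge0$. The left sides telescope, and the remainder tends to zero because $\|w\|$ is bounded. Thus

$$
\omega_n\|w(t_0+T)\|\le\omega_n\|w(t_0+T_n^*)\|\le\int_I|w(t,\gamma(t))|\,dt .
$$

This proves (3).

The same argument with time reversed, using the other choice of $\theta$, gives

$$
\|e^{-TA}v\|\le\exp(CT^{-\beta'})\,\|\mathcal Tv\|_{L^1(I)},\qquad(\mathcal Tv)(t)=(e^{-(t_0+T-t)A}v)(\gamma(t)).
$$

Let $v$ range over real finite combinations of eigenfunctions. The functional $\mathcal Tv\mapsto-\langle y(t_0),e^{-TA}v\rangle$ is then well defined on a subspace of $L^1(I)$, with norm at most $\exp(CT^{-\beta'})\|y(t_0)\|$. By the Hahn–Banach theorem, it is represented by some $u\in L^\infty(I)$ with the same bound. Identity (2) gives $y(t_0+T)=0$. This proves (b).

In the Brownian case, (11) holds for every $s$, and $\beta(d,s)\to1$ as $s\to\infty$. This proves (c). ∎

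## 8. Proof of Corollary 2

**Part 1.** By (7), the measurement $m$ is bounded on $[T/4,T/2]$. By (3), $\|y(T/2)\|\le C\|m\|_{L^2}$. So the linear map $m\mapsto y(T/2)$ is well defined and extends to a bounded operator $\mathcal R$ on $L^2(T/4,T/2)$.

Let $\mathcal N$ send a state at time $T/2$ to its null control of minimal $L^2$ norm on $[T/2,T]$. This operator is linear, and it is bounded by Theorem 1(b). Since $y_r$ has finitely many modes, $e^{TA/2}y_r$ is defined. By linearity, the control

$$
\mathcal F(m)=\mathcal N\big(\mathcal Rm-e^{TA/2}y_r\big)
$$

gives $y(T)=y_r$.

**Part 2.** Put $z_0=y(0)-\bar y(0)$. Let $P$ be the least positive integer with $\mathcal C_\infty([0,2\pi])\,\|z_0\|/P<c$. During the $k$-th period, for $1\le k\le P$, add to $\bar u$ a null control for the state $e^{-2\pi(k-1)A}z_0/P$. It can be chosen with modulus at most $c$, so $u\ge0$. By induction,

$$
y(2\pi k)-\bar y(2\pi k)=(1-k/P)\,e^{-2\pi kA}z_0 .
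$$

The difference vanishes at time $2\pi P$. From then on, take $u=\bar u$. ∎
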